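# The Complexity of the Noah's Ark Problem: Strong NP-Hardness, a Rank Dichotomy, and Smoothed Tractability

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Noah's Ark Problem (NAP), a budget is spent on raising the survival probabilities of species so as to maximize the expected phylogenetic diversity. It has remained open whether the problem is hard only because of large numbers in the input. We show that NAP is strongly NP-hard, even with unit costs on binary ultrametric trees. We then classify all sets of admissible survival probabilities. Unless FPT = W[1], unit-cost NAP is solvable in polynomial time if and only if the extinction probabilities have finite multiplicative rank $r$. The exponent of the number of species is at most $2r$ and, under SETH, at least $(1-o(1))r$. The algorithm that gives the upper bound runs in expected pseudo-polynomial time for arbitrary probabilities if the pendant edge weights are slightly perturbed. We also prove strong NP-hardness for phylogenetic diversity on level-1 networks and with extinction times.

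## 1 Introduction

Conservation budgets cover only some of the threatened species (taxa), and a funded taxon may still die out. Weitzman [24] turned these two facts into the Noah's Ark Problem. Each taxon can be given a higher survival probability at some cost, and the goal is to maximize the expected phylogenetic diversity [6] of the survivors.

If funded taxa survive for certain, the problem is well understood. A greedy algorithm is optimal for unit costs [18, 23], and general costs can be handled in pseudo-polynomial time [19]. With uncertain survival, the best plan for a clade depends on the rest of the tree, and both approaches fail. No pseudo-polynomial algorithm has been found for this case, and none has been ruled out.

**Related Work.** Hartmann and Steel [9] identified special cases in which the greedy algorithm works. Hickey et al. [10] gave an approximation scheme for polynomial budgets and conjectured that the exact problem is NP-hard for such budgets. Pardi [17] studied the Generalized Noah's Ark Problem (GNAP), in which a taxon may have several projects. He gave an exact algorithm without a polynomial bound on the number of stored solutions.

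Komusiewicz and Schestag [14] showed that GNAP is XP for $\mathrm{var}_c+\mathrm{var}_w$, the numbers of different costs and different probabilities. They also reduced Penalty Sum to unit-cost NAP, and van Iersel et al. [11] proved Penalty Sum NP-hard. This confirms the conjecture of Hickey et al., but only with exponentially large edge weights.

Schestag's thesis [21] collects these results. Its main open question on GNAP is whether the hardness is weak or strong. It also asks whether GNAP is FPT for $\mathrm{var}_c+\mathrm{var}_w$, and whether two related problems have pseudo-polynomial algorithms: Max-Net-PD on level-1 networks and Time-PD [13]. Recently, Schestag and Weller [22] showed that Max-Net-PD can be solved greedily on ultrametric level-1 networks and is strongly NP-hard on ultrametric tree-child networks.

**Our Contribution.** We answer these questions and determine which sets of probabilities make NAP hard. Table 1 gives an overview.

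| Setting | Previously | This paper |
|---|---|---|
| Unit-cost NAP, small numbers | open | strongly NP-hard on binary ultrametric trees (Thm. 1) |
| Unit-cost NAP, all edge weights 1 | open | NP-hard (Cor. 3.4) |
| Unit-cost NAP, probabilities from a set $\Omega$ | in P for finite $\Omega$ | in P iff $\Omega$ has finite rank, unless FPT = W[1] (Thm. 3) |
| GNAP, parameter $\mathrm{var}_c+\mathrm{var}_w$ | XP | W[1]-hard (Cor. 5.2) |
| GNAP, perturbed pendant weights | — | expected pseudo-polynomial time (Thm. 2) |
| Max-Net-PD, level 1 | NP-hard | strongly NP-hard (Cor. 6.1) |
| Time-PD | weakly NP-hard | strongly NP-hard with rescue lengths 1 and 2 (Prop. 6.2) |

*Table 1: Overview of the results.*

From [11] we take the use of a tangent to the logarithm to test whether a product hits a target. Three further constructions carry the hardness proofs:

- The first stores exponentially precise edge weights in small integers. It uses digits in a rational base, in the spirit of [2].
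- The second makes the contributions of all inner edges of a binary tree telescope.
- The third builds switches from arbitrary independent probabilities.

Wojtczak [25] proved strong NP-hardness of rational knapsack problems by using many coprime denominators. In our instances, all probabilities share one small denominator.

**Structure of the Paper.** Section 2 contains the definitions. We prove strong NP-hardness in Section 3, analyze an exact algorithm in Section 4, and prove the dichotomy in Section 5. Section 6 treats networks and extinction times, and Section 7 lists open questions.

## 2 Preliminaries

### 2.1 Definitions

We write $[n]=\{1,\dots,n\}$. A *phylogenetic $X$-tree* is a rooted tree with leaf set $X$ in which each inner vertex has at least two children and each edge $e$ has a positive integer weight $\lambda(e)$. It is *binary* if each inner vertex has two children. It is *ultrametric* if all leaves have the same weighted distance from the root. By $\mathrm{off}(e)$ we denote the set of taxa below $e$. The edge entering a taxon $x$ is *pendant*, and $\lambda(x)$ is its weight.

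A *project* is a pair of a cost in $\mathbb N_0$ and a rational survival probability. The projects of one taxon have distinct probabilities. A *selection* $S$ picks one project for each taxon $x$, with probability $w_S(x)$. We define
$$Q_e(S)=\prod_{x\in\mathrm{off}(e)}(1-w_S(x)),\qquad \mathrm{Loss}(S)=\sum_e\lambda(e)Q_e(S),\qquad \mathrm{PD}(S)=\sum_e\lambda(e)-\mathrm{Loss}(S).$$

> **Generalized Noah's Ark Problem (GNAP)**
> **Input:** A phylogenetic $X$-tree, a list of projects for each taxon, a budget $B$, and a threshold $D$.
> **Question:** Is there a selection $S$ of cost at most $B$ with $\mathrm{PD}(S)\ge D$?

In **unit-cost NAP**, each taxon $x$ has the projects $(0,0)$ and $(1,w(x))$ with $w(x)>0$. Here we write $k$ for the budget and identify a selection with its set $S$ of funded taxa. We put $Q(S)=\prod_{x\in S}(1-w(x))$. Since PD is strictly increasing, every optimal set has size exactly $k$ if $k\le|X|$.

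The encoding length of an instance $\mathcal I$ is $|\mathcal I|$. A problem is *strongly NP-hard* if it is NP-hard when all integers, numerators and denominators in the input are polynomially bounded.

The *rank* of a set $\Omega\subseteq\mathbb Q\cap[0,1]$ is the dimension of the $\mathbb Q$-vector space spanned by the numbers $\ln(1-w)$ with $w\in\Omega\setminus\{1\}$. It is finite if and only if finitely many primes suffice to factor all these numbers $1-w$. For example, the 101 whole percentages have rank 25.

### 2.2 Observations

Intermediate instances may have rational weights. A function of $S\subseteq X$ is *affine* if it equals a constant plus $\sum_{x\in S}\pi(x)$ for some coefficients $\pi(x)$. Pendant edges can simulate any affine function.

**Observation 2.1.** *Let $W>\max_x\pi(x)$ and set $\lambda(x)=(W-\pi(x))/w(x)$. On sets $S$ of size $k$, the pendant edges contribute a constant plus $\sum_{x\in S}\pi(x)$ to $\mathrm{Loss}(S)$.*

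Indeed, they contribute $\sum_{x\in X}\lambda(x)-kW+\sum_{x\in S}\pi(x)$.

For $a,R\in(0,1]$, let $\psi_a(R)=R-a-a\ln(R/a)$.

**Observation 2.2.** *If all probabilities are below 1, then $\psi_a(Q(S))-Q(S)$ is affine in $S$, with coefficients $-a\ln(1-w(x))$. Moreover, $\psi_a\ge0$ and $\psi_a(a)=0$. If $R\ne a$ and both are multiples of $1/E$, then $\psi_a(R)\ge 1/(2E^3)$.*

The inequalities follow from $\psi_a'(a)=0$ and $\psi_a''\ge a$ on $(0,1]$.

## 3 Small Numbers

**Theorem 1.** *Unit-cost NAP is strongly NP-hard. This holds even if the tree is binary and ultrametric, $D$ is an integer, and all probabilities are multiples of $1/M$ for a power of two $M\le|X|^{O(1)}$.*

We first construct hard instances whose weights have moderate size but very high precision. Afterward, we remove the need for precision.

A *planted tree* is a binary tree with one additional edge above its root. With $n$ taxa, it has $2n-1$ edges. A *regular instance* consists of a planted tree with positive rational weights, probabilities $w(x)$, integers $k\in[n]$ and $H,N\ge1$, and rationals $\Lambda,\tau$. With $\delta=1/(1000n)$, we require the following.

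- **(R1)** $N$ is a power of two, $4nH\le N<8nH$, and $w(x)\le 1/(20N)$ for all $x$.
- **(R2)** All pendant weights lie in $[(1-\delta)\Lambda,(1+\delta)\Lambda]$, and the other weights sum to at most $\delta\Lambda$.
- **(R3)** The minimum of $\mathrm{Loss}(S)$ over sets of size $k$ differs from $\tau$ by more than $2nN^{-H}$.

It is a yes-instance if this minimum is below $\tau$.

### 3.1 Hardness of Regular Instances

In the NP-hard problem Exact Cover by 3-Sets (X3C) [8], we are given subsets $C_1,\dots,C_m$ of size three of a universe $U$. We ask whether some of them partition $U$.

**Lemma 3.1.** *From an instance of X3C, one can compute in polynomial time an equivalent regular instance with $n=2m$, $H=m^2$ and $\Lambda=N^3$. With $M=32N^{55}$, all its probabilities are multiples of $1/M$ and all its weights are at least $1/M$.*

*Proof. Reduction.* We may assume that $|U|\le3m$ and that $m$ exceeds a suitable absolute constant. The estimates below use this without mention. Let $N$ be the power of two in $[8m^3,16m^3)$, and set
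$$k=m,\qquad P=N^{18},\qquad w=\frac1{32N},\qquad q=1-w .$$

By Ingham's theorem [12], for fixed $\alpha>5/8$, the number of primes in $[x,x+x^\alpha]$ is asymptotic to $x^\alpha/\ln x$. Hence we can pick distinct primes $p_a\in[P-P^{2/3},P]$ for $a\in U$ by trial division. Let $\rho_a=p_a/P$.

The taxa are $x_1,y_1,\dots,x_m,y_m$. Each $x_i$ has probability $w$, and $y_i$ has probability $w_i=1-q\prod_{a\in C_i}\rho_a$. These are multiples of $1/M$. Put $\kappa_i=(w_i-w)/w$ and $\kappa=96N^{-5}$. Since $1/M\le w_i-w\le 3N^{-6}$, we have
$$1/M\le\kappa_i\le\kappa\qquad\text{and}\qquad 2m^2\kappa\le w^3/16 .$$
In particular, (R1) holds.

The tree is the planted caterpillar with the taxa in the listed order from bottom to top. Let $e_i$ be the edge whose offspring are the taxa up to $x_i$. Let $f_i$ be the edge whose offspring are the taxa up to $y_i$. For a set $S$, write $R_i=Q_{f_i}(S)$, $R_0=1$, and $c_i=|S\cap\mathrm{off}(f_i)|$. Define
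$$\mu_i=w_{i+1}-\kappa_{i+1}\ \ (i<m),\qquad \mu_m=1,\qquad \sigma_i=\frac{wq^{i-1}(1+q)}2,\qquad Q^*=q^m\prod_{a\in U}\rho_a .$$
Note that $w/2\le\mu_i\le1$. Consider the function
$$\Phi(S)=\sum_{i=1}^m\kappa_iQ_{e_i}(S)+\sum_{i=1}^m\mu_i\bigl(R_i+\sigma_i(c_i-i)\bigr)+\psi_{Q^*}(R_m).$$

Set $\lambda(e_i)=\kappa_i$ for $i\ge2$, $\lambda(f_i)=\mu_i$ for $i<m$, and $\lambda(f_m)=2$. Then $\Phi$ is the loss on the non-pendant edges plus an affine function with coefficients of absolute value at most $1/2$. Here we use that $e_1$ is pendant, so $Q_{e_1}$ is affine.

Let $\eta=M^{-3m}/2$. Round the logarithms in the affine function to rationals with polynomially many bits, and apply Observation 2.1 with $W=\Lambda w$. This gives pendant weights and a rational $c$ such that
$$|\mathrm{Loss}(S)-\Phi(S)-c|\le\eta/8\qquad\text{whenever }|S|=m .$$
Each pendant weight is $\Lambda(1\pm O(N^{-2}))$, and the other weights sum to at most 3. Thus (R2) holds. Finally, set $\Phi_0=1-w_1+\kappa_1$ and $\tau=c+\Phi_0+\eta/2$.

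*Correctness.* Call $S$ *valid* if it contains exactly one of $x_i$ and $y_i$ for each $i$. Equivalently, $c_i=i$ for all $i$.

Let $S$ be valid. If $x_i\in S$, then $Q_{e_i}(S)=R_i=qR_{i-1}$. If $y_i\in S$, then $Q_{e_i}(S)=R_{i-1}$ and $R_i=(1-w_i)R_{i-1}$. In both cases,
$$\kappa_iQ_{e_i}(S)+(w_i-\kappa_i)R_{i-1}=R_{i-1}-R_i .$$
Summing over $i$ shows that the first two sums in $\Phi(S)$ add up to $\Phi_0$. Hence $\Phi(S)=\Phi_0+\psi_{Q^*}(R_m)$.

Comparing the exponents of the primes $p_a$, we see that $R_m=Q^*$ if and only if the sets $C_i$ with $y_i\in S$ partition $U$. In that case $\Phi(S)=\Phi_0$. Otherwise $\Phi(S)\ge\Phi_0+\eta$ by Observation 2.2, since $R_m$ and $Q^*$ are multiples of $M^{-m}$.

Now let $S$ be invalid. The function $j\mapsto q^j-q^i+\sigma_i(j-i)$ is convex and vanishes at $j=i$. At $j=i\pm1$ it equals $w^2q^{i-1}/2\ge w^2/4$. So it is at least $w^2/4$ at every integer other than $i$.

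Further, $R_i\ge q^{c_i}-m\kappa$. Evaluating the first two sums of $\Phi$ on the valid set $\{x_1,\dots,x_m\}$ gives $\Phi_0\le m\kappa+\sum_i\mu_iq^i$. Therefore,
$$\Phi(S)-\Phi_0\ \ge\ \sum_{i=1}^m\mu_i\bigl(q^{c_i}-q^i+\sigma_i(c_i-i)\bigr)-2m^2\kappa\ \ge\ \frac{w^3}{8}-\frac{w^3}{16}\ \ge\ \eta .$$

Thus, the minimum loss is at most $\tau-3\eta/8$ if there is an exact cover, and at least $\tau+3\eta/8$ otherwise. Since $\eta=N^{-O(m)}$ and $H=m^2$, condition (R3) holds. ∎

### 3.2 Removing the Precision

Let $\theta=1-1/N$ and $g=1-\theta^H$. Suppose that we subdivide an edge of weight $\ell$ at distances $h_1<\dots<h_H$ from its lower end. At each new vertex, we attach a funded taxon with probability $1/N$. With $h_0=0$ and $h_{H+1}=\ell$, the resulting path acts like one edge of *effective weight*
$$\mathrm{eff}=\sum_{j=0}^H\theta^j(h_{j+1}-h_j)=\theta^H\ell+\frac1N\sum_{j=1}^H\theta^{j-1}h_j .$$
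So the distances are digits in the base $\theta$. Call a pair $(\ell,z)$ of an integer and a rational *admissible* if $\ell\ge32H^2N$ and $|z-(1-g/2)\ell|\le g\ell/4$.

**Lemma 3.2.** *For an admissible pair $(\ell,z)$, one can compute integers $\ell/8\le h_1<\dots<h_H<\ell$ with $|\mathrm{eff}-z|\le N^{-H}$, in time polynomial in $H$, $N$ and the input size.*

*Proof.* Round $z$ to the nearest multiple $z'$ of $N^{-H}$. We need $\sum_j\theta^{j-1}h_j=y$, where $y=N(z'-\theta^H\ell)$ is a multiple of $N^{-(H-1)}$. Let $G=\sum_{j=1}^H\theta^{j-1}=Ng$ and $a=\lfloor y/G\rfloor$. Admissibility and $g\ge 1/N$ give $\ell/4-2\le a\le3\ell/4+1$.

For $j=H,\dots,2$, choose an integer $h_j$ with $a+(j-1)N<h_j\le a+jN$ such that $y-\sum_{i\ge j}\theta^{i-1}h_i$ is a multiple of $N^{-(j-2)}$. This is possible because the previous remainder is a multiple of $N^{-(j-1)}$ and $(N-1)^{j-1}$ is invertible modulo $N$.

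The final remainder is an integer, which we take as $h_1$. We have
$$h_1-a=(y-aG)-\sum_{j\ge2}\theta^{j-1}(h_j-a).$$
The first term lies in $[0,G)$, and the sum lies in $[G-1,H^2N]$. Hence $a-H^2N\le h_1\le a$. The claimed bounds follow from $\ell\ge32H^2N$. ∎

**Lemma 3.3.** *Let a regular instance be given, and let $\lambda_0$ be the minimum of 1 and all its weights. In time polynomial in $N$ and the input size, one can compute an equivalent instance of unit-cost NAP on a binary ultrametric tree. Its weights and its threshold are integers bounded by a polynomial in $N$ and $\Lambda/\lambda_0$. Its only new probability is $1/N$.*

*Proof. Reduction.* By (R1), we have $1/(16n)<g\le1/(4n)$. Let $K=1000H^2N/\lambda_0$. For an edge $e$ with $n_e$ edges strictly below it, set
$$z_e=K\lambda(e)\,\theta^{-Hn_e}.$$
Since $\theta^{Hn_e}\ge1-2ng\ge1/2$, we have $K\lambda(e)\le z_e\le2K\lambda(e)$.

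For a non-pendant edge $e$, let $\ell_e=\lceil z_e/(1-g/2)\rceil$. Then $(\ell_e,z_e)$ is admissible and $\ell_e\le3K\lambda(e)$.

Let $h=\lceil K\Lambda/(1-g/2)\rceil$. For a pendant edge $e$, let $\ell_e$ be $h$ minus the sum of $\ell_f$ over the edges $f$ above $e$. By (R2), this sum is at most $3\delta K\Lambda$. Hence $\ell_e\ge0.99h$ and
$$|z_e-(1-g/2)\ell_e|\le4\delta K\Lambda\le g\ell_e/4 .$$
So these pairs are admissible as well.

Add a new taxon $x_*$ as a second child of the root, via an edge $*$ with $\ell_*=h$. The admissible values for $z_*$ form an interval of length $gh/2\ge2$. We may thus choose an admissible $z_*$ such that $K\tau+\theta z_*$ is an integer.

Give each of the $2n$ edges $e$ the weight $\ell_e$, and subdivide it as in Lemma 3.2 for the pair $(\ell_e,z_e)$. To each subdividing vertex, attach a new taxon at distance $h$ from the root. The resulting tree is binary and ultrametric.

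Let $Z$ be the set of new taxa, including $x_*$. They all get the probability $1/N$. Let $J$ be $\theta$ times the total weight of the pendant edges of $Z\setminus\{x_*\}$. The new budget is $k+|Z|$, and we ask for a set of loss at most
$$\tau'=K\tau+\theta z_*+J .$$

*Correctness.* Each taxon in $Z$ has a pendant edge of weight at least $h/10$, so adding it to a set gains at least $h/(10N)$. By (R1), removing an old taxon loses at most $h/(20N)$. By an exchange, every optimal set has the form $S\cup Z$, where $S$ consists of $k$ old taxa.

For such a set, the path replacing an old edge $e$ contributes $\theta^{Hn_e}\,\mathrm{eff}_e\,Q_e(S)$ to the loss. This is within $N^{-H}$ of $K\lambda(e)Q_e(S)$. The path replacing $*$ contributes $\theta\,\mathrm{eff}_*$, and the remaining edges contribute $J$. Thus, the new loss is within $2nN^{-H}$ of
$$K\cdot\mathrm{Loss}(S)+\theta z_*+J .$$
By (R3) and $K\ge1$, the two instances are equivalent.

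*Size.* The number $\tau'$ is a multiple of $1/N$. After multiplying all weights by $N$, the threshold $D$, which is the total weight minus $N\tau'$, is an integer. Each weight is at most $Nh\le2NK\Lambda$. If $D$ is negative, replace it by 0. If it exceeds the total weight, replace it by the total weight plus one. ∎

*Proof of Theorem 1.* Apply Lemma 3.1 and then Lemma 3.3. The numbers $N$, $M$ and $\Lambda/\lambda_0\le N^3M$ are polynomial in $m$. ∎

**Corollary 3.4.** *Unit-cost NAP is strongly NP-hard on binary trees in which every edge has weight 1.*

*Proof.* Take an instance from Theorem 1, with weighted height $h$. Subdivide all edges into unit edges. To each new vertex, attach by a unit edge a taxon with probability $1/(2M(h+1))$. Such a taxon contributes less than $1/M$, whereas adding an old taxon gains at least $1/M$. The budget is at most the number of old taxa, so optimal sets contain only old taxa. The diversity of these sets is unchanged. ∎

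## 4 An Exact Algorithm

We use a dynamic program that discards dominated partial solutions, as Nemhauser and Ullmann [16] did for Knapsack. Compare also Pardi [17]. Our contribution lies in the two analyses.

*Table definition.* Make the tree binary by inserting edges of weight 0, and add an edge of weight 0 above the root. Let $v$ be a vertex with incoming edge $e$. A selection $S$ for $\mathrm{off}(e)$ has the *pair* $(Q_e(S),f(S))$, where $f(S)$ is its expected diversity on $e$ and the edges below $e$. A pair $(Q,f)$ *dominates* a different pair $(Q',f')$ if $Q\le Q'$ and $f\ge f'$. For $0\le b\le B$, entry $\mathrm{DP}[v,b]$ stores the undominated pairs among those of selections of cost at most $b$.

*Algorithm.* The entries of a leaf are read off its project list. Let $v$ have children $u$ and $u'$. For all $b'\le b$, all $(Q,f)\in\mathrm{DP}[u,b']$ and all $(Q',f')\in\mathrm{DP}[u',b-b']$, form the pair
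$$\bigl(QQ',\ f+f'+\lambda(e)(1-QQ')\bigr).$$
Then remove the dominated pairs by sorting. The optimum is the largest $f$ stored at the root for budget $B$.

*Correctness.* Decreasing $Q$ or $Q'$, or increasing $f$ or $f'$, makes the combined pair no worse in either coordinate. So dominated pairs are never needed.

*Running time.* Up to a factor $|\mathcal I|^{O(1)}$, the running time is
$$\sum_v\ \sum_{b'\le b\le B}\bigl(1+|\mathrm{DP}[u,b']|\cdot|\mathrm{DP}[u',b-b']|\bigr).\tag{1}$$

### 4.1 Probabilities of Bounded Rank

In the following, the constant factors hidden in $O(\cdot)$ may depend on $\Omega$, but the exponent in $|\mathcal I|^{O(1)}$ does not.

**Proposition 4.1.** *If $\Omega$ has finite rank $r$, then GNAP with probabilities in $\Omega\cup\{0\}$ can be solved in $O((B+1)^2|\mathcal I|^{2r+O(1)})$ time. If $\Omega$ is finite, it can be solved in $O((B+1)^2|X|^{2r}|\mathcal I|^{O(1)})$ time.*

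*Proof.* Map each positive rational to the vector of exponents in its prime factorization. The vectors of the nonzero numbers $1-w$ with $w\in\Omega$ span a space of dimension $r$. So there are $r$ primes whose exponents determine a vector in this space.

In a nonzero product $Q_e(S)$, each exponent has absolute value at most $|\mathcal I|$, and at most $O(|X|)$ if $\Omega$ is finite. An entry holds at most one pair for each value of $Q_e$. It therefore has size $O(|\mathcal I|^r)$ or $O(|X|^r)$, respectively, and the claim follows from (1). ∎

### 4.2 Perturbed Edge Weights

Edge weights are estimated from data, so it is natural to allow some noise in them. In this subsection, weights are real numbers scaled to $[0,1]$, and we count arithmetic operations.

**Theorem 2.** *Fix a tree, weights in $[0,1]$ for its non-pendant edges, the projects, and the budget. Let any two probabilities in the same project list differ by at least $\zeta\in(0,1]$. Draw the pendant weights independently from distributions on $[0,1]$ with densities at most $\varphi$. Then the algorithm solves GNAP exactly, and its expected number of operations is $(B+1)^2(\varphi/\zeta)^2|\mathcal I|^{O(1)}$.*

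If the probabilities are multiples of $1/M$, then $\zeta\ge1/M$, so the bound is pseudo-polynomial. The proof adapts the counting of Pareto optima by Beier and Vöcking [4] and Beier et al. [3] to an objective with an arbitrary nonlinear part.

*Proof.* Let $n=|X|$, and let $L$ be the maximum length of a project list. Fix $v$ and $b$. List the selections for this entry by nondecreasing $Q_e$, breaking ties independently of the weights. Call a selection a *record* if its value $f$ exceeds that of all earlier selections. The first selection with a given undominated pair is a record. Hence $|\mathrm{DP}[v,b]|$ is at most the number of records.

Every record except the first differs from the preceding record at some taxon. Fix a taxon $x$ and two of its projects, with probabilities $w\ne w'$. We count the records that use $w$ at $x$ and whose preceding record uses $w'$ at $x$.

Condition on all weights except $\lambda(x)$. Then $f(S)=f_0(S)+\lambda(x)w_S(x)$, where $f_0(S)\in[0,2n]$ is fixed. Let $S_1,\dots,S_s$ be the records of the sublist of selections that use $w$ at $x$. They do not depend on $\lambda(x)$, and every record that we count is among them. The values $a_i=f_0(S_i)$ increase with $i$.

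Let $d_i$ be the largest value of $f_0$ among the selections before $S_i$ that use $w'$ at $x$. If there is no such selection, then $S_i$ is not counted. Suppose that $i\ge2$ and that $S_i$ is counted. Its preceding record is best among all selections before $S_i$, so it has the value $d_i+\lambda(x)w'$. Consequently,
$$a_{i-1}\le d_i+\lambda(x)(w'-w)<a_i .$$
This event has probability at most $\varphi(a_i-a_{i-1})/\zeta$. The sum over $i$ telescopes, so the expected count is at most $1+2n\varphi/\zeta$.

Summing over $x$, $w$ and $w'$ gives
$$\mathbb E\,|\mathrm{DP}[v,b]|\le1+nL^2(1+2n\varphi/\zeta).$$
The entries of two siblings depend on disjoint sets of pendant weights and are thus independent. Taking the expectation of (1) completes the proof. ∎

## 5 The Rank of the Survival Probabilities

We now show that the rank, and no other property of the probabilities, governs the worst-case complexity. Edge weights are encoded in binary in this section. An instance is *over $\Omega$* if all probabilities $w(x)$ lie in $\Omega$.

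**Theorem 3.** *Let $\Omega\subseteq\mathbb Q\cap(0,1]$ be decidable.*

1. *If $\Omega$ has finite rank, then unit-cost NAP over $\Omega$ is solvable in polynomial time.*
2. *If $\Omega$ has infinite rank, then unit-cost NAP over $\Omega$ is not solvable in polynomial time, unless FPT = W[1].*
3. *Assume SETH. For all $\varepsilon,c>0$ there is an $r_0$ such that for every finite $\Omega$ of rank $r\ge r_0$, unit-cost NAP over $\Omega$ cannot be solved in $O(|X|^{(1-\varepsilon)r}|\mathcal I|^c)$ time.*

*Both lower bounds hold on binary trees.*

We reduce from **Vector Subset Sum**. Here, we are given nonzero vectors $a_1,\dots,a_m\in\mathbb N_0^d$ and a target $t\in\mathbb N_0^d$. We ask whether $\sum_{i\in I}a_i=t$ for some $I\subseteq[m]$. We may assume $t\le\sum_ia_i$. The *size* of the instance is $s=d+\sum_i\|a_i\|_1$.

**Lemma 5.1.** *Let $w_0,\dots,w_d\in(0,1)$ be multiples of $1/M$ such that the numbers $\ln(1-w_j)$ are linearly independent over $\mathbb Q$. Given these numbers and an instance of Vector Subset Sum, one can compute in $(s\log M)^{O(1)}$ time an equivalent instance of unit-cost NAP over $\{w_0,\dots,w_d\}$. Its tree is binary and has $O(s)$ taxa.*

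*Proof.* Assume that $w_0$ is the largest probability, and let $q_j=1-w_j$. A taxon has *type $j$* if its probability is $w_j$.

*Switches.* For each input vector $a$, we build a sequence of taxa $x_1,\dots,x_\ell$ that is partitioned into two *sides* $A$ and $A'$. Start with $A=\emptyset$ and $A'=\{x_1\}$, where $x_1$ has type 0. For each $j\in[d]$, repeat the following step as often as the $j$th entry of $a$ indicates.

> Add a new taxon of type $j$ to $A$. If now $Q(A)<Q(A')$, add a new taxon of type 0 to $A'$.

By independence, $Q(A)\ne Q(A')$ at all times. Since $q_j>q_0$, we have $Q(A)>Q(A')$ after each step. Thus, each taxon $x_i$ with $i\ge2$ joins the side with the strictly larger value of $Q$. In the end, the types in $A$ are described by $a$. The side $A'$ consists of at most $\|a\|_1+1$ taxa of type 0.

Let $A_i,A_i'$ be the sides for $a_i$, and let $\beta=\sum_i|A_i'|$. Add $\beta$ *free* taxa of type 0. Let $n\le5s$ be the number of taxa so far, and set
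$$k=\beta+\|t\|_1\le n,\qquad Q^*=q_0^{\beta}\prod_{j=1}^dq_j^{t_j}.$$

*Enforcing a switch.* Consider one switch, and let $X_i=\{x_1,\dots,x_i\}$. A set $S$ is *$i$-consistent* if $S\cap X_i$ equals $A\cap X_i$ or $A'\cap X_i$. Every set is 1-consistent.

Fix $i\ge2$ and write $w=w(x_i)$. Let $Q^+>Q^-$ be the values of $Q$ on the two sides just before $x_i$ was added, and let $\Delta=Q^+-Q^-$. Let $y\in\{0,1\}$ indicate whether $x_i\in S$. Let $z\in\{0,1\}$ indicate whether $S$ agrees on $x_1$ with the side that did not receive $x_i$. Both $y$ and $z$ are affine in $S$.

If $S$ is $(i-1)$-consistent, then $Q(S\cap X_i)=(Q^+-\Delta z)(1-wy)$, and $S$ is $i$-consistent if and only if $y\ne z$. Let $[y=z]$ be 1 if $y=z$ and 0 otherwise. Since $2yz-[y=z]=y+z-1$, the function
$$F_i(S)=(Q^+-\Delta z)(1-wy)-\frac{w\Delta}2\,[y=z]$$
is affine in $S$. It is also at most 1.

Define the penalty $P_i(S)=Q(S\cap X_i)-F_i(S)$. It has three properties:

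- $P_i(S)\ge-1$ for every $S$.
- $P_i(S)=0$ if $S$ is $i$-consistent.
- $P_i(S)=w\Delta/2\ge M^{-n}/2$ if $S$ is $(i-1)$-consistent but not $i$-consistent.

With $\Gamma=8M^n$, let $\Psi(S)=\sum_{i=2}^\ell\Gamma^{n-i}P_i(S)$. If $S$ is $\ell$-consistent, then $\Psi(S)=0$. Otherwise, let $i$ be the first index at which consistency fails. Then
$$\Psi(S)\ge\Gamma^{n-i}\left(M^{-n}/2-2/\Gamma\right)\ge M^{-n}/4 .$$

*The objective.* Let $\Phi(S)$ be $\psi_{Q^*}(Q(S))$ plus the sum of $\Psi(S)$ over all switches. Let $\eta=M^{-3n}/2$. By Observation 2.2, $\Phi(S)=0$ if $S$ meets every switch in exactly one of its sides and $Q(S)=Q^*$. Otherwise, $\Phi(S)\ge\eta$.

Suppose that $\Phi(S)=0$, and let $I$ be the set of indices $i$ for which $S$ meets the switch in $A_i$. By independence, $Q(S)=Q^*$ implies $\sum_{i\in I}a_i=t$.

Conversely, let $I$ be a solution. Take $A_i$ for $i\in I$, take $A_i'$ for $i\notin I$, and add $\sum_{i\in I}|A_i'|$ free taxa. This gives a set $S$ of size $k$ with $\Phi(S)=0$.

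*The tree.* Turn each switch into a caterpillar in which the edge with offspring $X_i$ has weight $\Gamma^{n-i}$ for $i\ge2$. Join the caterpillars and the free taxa by any binary tree. Connect its top vertex to a new root by an edge of weight 1. Give the root a second child, an extra taxon of type 0. The pendant edge of the extra taxon and all non-pendant edges without a weight so far get the weight $\eta/(16n)$.

Apart from these light edges, $\Phi$ is the loss on the non-pendant edges plus an affine function. Round its logarithms and apply Observation 2.1 to the first $n$ taxa, with $W\ge1+\max_x\pi(x)$. Each of these taxa then gains at least 1, so an optimal set of size $k$ avoids the extra taxon.

We obtain a rational $c$ with $|\mathrm{Loss}(S)-\Phi(S)-c|\le\eta/4$ for all sets of size $k$ that avoid the extra taxon. Ask for a loss of at most $c+\eta/2$, and clear denominators. All numbers have $(s\log M)^{O(1)}$ bits. ∎

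*Proof of Theorem 3.* Part 1 follows from Proposition 4.1, since we may assume $B\le|X|$.

*Part 2.* Vector Subset Sum in unary is W[1]-hard with respect to $d$ [7]. For completeness, we give a reduction from Multicolored Clique [5], with the vertices of each color class numbered $1,\dots,\nu$. There is a coordinate for each color $i$, each pair $\{i,j\}$ of colors, and each ordered pair $(i,j)$ of distinct colors.

- Vertex $u$ of color $i$ has entry 1 in coordinate $i$ and entry $u$ in each coordinate $(i,j)$.
- An edge between vertex $u$ of color $i$ and vertex $u'$ of color $j$ has entry 1 in $\{i,j\}$, entry $\nu-u$ in $(i,j)$, and entry $\nu-u'$ in $(j,i)$.

All other entries are 0. The target is $\nu$ on ordered pairs and 1 elsewhere. Solutions correspond exactly to multicolored cliques.

Given an instance of dimension $d$, enumerate $\Omega$ until $d+1$ independent probabilities have been found. The time for this depends only on $d$. By Lemma 5.1, a polynomial-time algorithm over $\Omega$ would then solve Vector Subset Sum in FPT time.

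*Part 3.* Abboud et al. [1] showed that under SETH, Subset Sum with $m$ numbers and target $T$ cannot be solved in $T^{1-\varepsilon'}m^{O(1)}$ time for any $\varepsilon'>0$.

Take such an instance, with all numbers in $[T]$. Let $d=r-1$ and $u=\lfloor T^{1/d}\rfloor+1$. Write each number as a vector of $d$ digits in base $u$. A subset sums to $T$ if and only if its vectors sum to some $t$ with $\sum_jt_ju^{j-1}=T$ and $0\le t_j<mu$. There are at most $m^d$ such vectors $t$, and they can be listed digit by digit.

Each $t$ gives an instance of Vector Subset Sum of size $O(mdu)$. Apply Lemma 5.1 with $r$ independent elements of $\Omega$. An algorithm as in the statement would solve Subset Sum in time
$$m^{O(r+c)}\cdot T^{((1-\varepsilon)r+O(c+1))/(r-1)},$$
where the constants in the exponents are absolute. For sufficiently large $r$, the exponent of $T$ is below $1-\varepsilon/2$. This contradicts SETH. ∎

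The reduction in Part 2 uses two costs and $d+2$ probabilities, including 0. Applying it to $\Omega=\{1-1/p : p\text{ prime}\}$ gives the following.

**Corollary 5.2.** *GNAP is W[1]-hard with respect to $\mathrm{var}_c+\mathrm{var}_w$, even for unit costs on binary trees.*

## 6 Networks and Extinction Times

### 6.1 Level-1 Networks

In Max-Net-PD [11, 21], we are given a phylogenetic network with integer weights, inheritance proportions $p(e)$ on the edges entering reticulations, and integers $k$ and $D$. We ask for a set $Z$ of at most $k$ leaves with $\sum_e\lambda(e)\gamma(e)\ge D$, where $\gamma(uv)$ is defined as follows.

- If $v$ is a leaf, it indicates whether $v\in Z$.
- If $v$ is a reticulation with child $v'$, it equals $p(uv)\gamma(vv')$.
- Otherwise, it equals $1-\prod_{v'}(1-\gamma(vv'))$, taken over the children $v'$ of $v$.

A binary network has *level 1* if the cycles of its underlying graph are disjoint.

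**Corollary 6.1.** *Max-Net-PD is strongly NP-hard on binary level-1 networks.*

*Proof.* We apply the leaf gadget of [11], with different weights, to an instance from Theorem 1. First, multiply all weights by $M+2$ and subtract $M+1$ from each pendant weight.

Below each taxon $x$ with $w=w(x)$, add vertices $u,v,x^-,x^*$ and edges $xu$, $xv$, $uv$, $ux^-$, $vx^*$. Set $p(uv)=w/2$ and $p(xv)=w/(2-w)$. The edges $xu$, $uv$ and $ux^-$ get weight 1, and $xv$ gets the integer weight $(2-w)M$. Each edge $vx^*$ gets a weight $Y$, which is one more than the total weight of all edges not of this form. The threshold is $kY+(M+2)D$.

Any solution consists of exactly $k$ leaves of the form $x^*$. If $x^*$ is chosen, then the edge entering $x$ has
$$\gamma=1-\Bigl(1-\frac w2\Bigr)\Bigl(1-\frac{w}{2-w}\Bigr)=w,$$
and the gadget contributes $Y+(M+1)w$. So $\{x^*:x\in S\}$ has the value $kY+(M+2)\,\mathrm{PD}(S)$ whenever $|S|=k$. All numbers are polynomially bounded. ∎

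### 6.2 Extinction Times

In Time-PD [13, 21], saved taxa survive for certain. Each taxon $x$ has a rescue length $\ell(x)$ and an extinction time $\mathrm{ex}(x)$. Suppose that a single team is available throughout. Then a set $S$ can be saved if and only if, for every $t$, its taxa with $\mathrm{ex}(x)\le t$ have total rescue length at most $t$. We ask for such a set with $\mathrm{PD}(S)\ge D$.

**Proposition 6.2.** *Time-PD is strongly NP-hard, even with one team, rescue lengths in $\{1,2\}$, and a tree of height 2.*

*Proof. Reduction.* We adapt the scheduling reduction of Lenstra, Shmoys and Tardos [15] from 3-Dimensional Matching [8]. Let $t_1,\dots,t_m\in U_1\times U_2\times U_3$ be the triples, where the three sets are disjoint and have size $\nu$. By duplicating triples, we may assume that each element $a$ lies in $\deg(a)\ge2$ triples.

The children of the root are called *groups*, and their incoming edges have weight 1. Each $a\in U_1$ has $\deg(a)-1$ groups, and each $a\in U_2\cup U_3$ has one group. This makes $m+\nu$ groups.

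A group of $a$ has one leaf $x$ for each triple $t_j$ containing $a$, with $\mathrm{ex}(x)=2j$. We set $\ell(x)=2$ if $a\in U_1$, and $\ell(x)=1$ otherwise. The pendant weight of $x$ is $\ell(x)(m+1-j)$. Finally, $D=m+\nu+m(m+1)$.

*Correctness.* Let $S$ be a set that can be saved. Let $L_j\le2j$ be the total rescue length of its taxa with extinction time at most $2j$. The pendant edges of $S$ have total weight $\sum_jL_j\le m(m+1)$. Thus, $\mathrm{PD}(S)\ge D$ if and only if $S$ meets every group and, for each $j$, its taxa with extinction time $2j$ have total length exactly 2.

Meeting every group already requires a total length of $2(m-\nu)+2\nu=2m$. So such a set $S$ has exactly one taxon from each group. Its taxa of length 2 occupy distinct triples, namely all but one of the triples of each $a\in U_1$. Each of the remaining $\nu$ triples contributes both of its taxa of length 1. These triples therefore form a perfect matching.

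Conversely, given a perfect matching, save the taxa of length 1 of its triples and distribute the other triples among the groups of $U_1$. This set has diversity $D$. ∎

## 7 Discussion

The hardness of the Noah's Ark Problem does not come from large costs or long edges. It comes from products of many multiplicatively independent probabilities. The hard instances are also fragile. The approximation scheme of Hickey et al. [10] applies to the instances of Theorem 1, and by Theorem 2, inverse-polynomial noise on the pendant edges makes them exactly solvable in expected polynomial time. Neither fact conflicts with strong NP-hardness, because the objective can take exponentially many values in a bounded range.

Theorem 1 also covers fractional funding, as in Weitzman's original model, in which survival probabilities grow linearly with the money spent. The expected diversity is convex along any transfer of money between two taxa. With unit costs and an integer budget, some optimal solution is therefore integral.

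Three questions remain open.

1. For rank $r$, the best exponent of $|X|$ lies between $(1-o(1))r$ and $2r$ under SETH. What is its exact value?
2. The lower bounds of Theorem 3 use weights encoded in binary. If the weights are given in unary, is unit-cost NAP FPT with respect to the common denominator of the probabilities?
3. Can the dependence on $B$ in Theorem 2 be avoided if the costs are perturbed as well? Smoothed analysis [20] may then give a bound that is polynomial for costs encoded in binary.

## References

1. A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and bicriteria path. *ACM Transactions on Algorithms* 18, 2022.
2. S. Akiyama, C. Frougny, J. Sakarovitch. Powers of rationals modulo 1 and rational base number systems. *Israel Journal of Mathematics* 168, 2008.
3. R. Beier, H. Röglin, C. Rösner, B. Vöcking. The smoothed number of Pareto-optimal solutions in bicriteria integer optimization. *Mathematical Programming* 200:319–355.
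4. R. Beier, B. Vöcking. Random knapsack in expected polynomial time. *STOC* 2003.
5. M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.
6. D. P. Faith. Conservation evaluation and phylogenetic diversity. *Biological Conservation* 61, 1992.
7. R. Ganian, F. Klute, S. Ordyniak. On structural parameterizations of the bounded-degree vertex deletion problem. *Algorithmica* 83, 2021.
8. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
9. K. Hartmann, M. Steel. Maximizing phylogenetic diversity in biodiversity conservation: greedy solutions to the Noah's Ark problem. *Systematic Biology* 55, 2006.
10. G. Hickey, P. Carmi, A. Maheshwari, N. Zeh. NAPX: A polynomial time approximation scheme for the Noah's Ark Problem. *WABI* 2008. arXiv:0805.1661.
11. L. van Iersel, M. Jones, J. Schestag, C. Scornavacca, M. Weller. Phylogenetic network diversity parameterized by reticulation number and beyond. arXiv:2405.01091.
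12. A. E. Ingham. On the difference between consecutive primes. *Quarterly Journal of Mathematics* 8, 1937.
13. M. Jones, J. Schestag. Maximizing phylogenetic diversity under time pressure: planning with extinctions ahead. Preprint, 2024.
14. C. Komusiewicz, J. Schestag. A multivariate complexity analysis of the Generalized Noah's Ark Problem. *Discrete Applied Mathematics* 382:137–154. arXiv:2307.03518.
15. J. K. Lenstra, D. B. Shmoys, É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Mathematical Programming* 46, 1990.
16. G. L. Nemhauser, Z. Ullmann. Discrete dynamic programming and capital allocation. *Management Science* 15, 1969.
17. F. Pardi. *Algorithms on Phylogenetic Trees.* PhD thesis, University of Cambridge, 2009.
18. F. Pardi, N. Goldman. Species choice for comparative genomics: being greedy works. *PLoS Genetics* 1, 2005.
19. F. Pardi, N. Goldman. Resource-aware taxon selection for maximizing phylogenetic diversity. *Systematic Biology* 56, 2007.
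20. H. Röglin. Smoothed analysis of Pareto curves in multiobjective optimization. arXiv:2010.11064.
21. J. Schestag. *Who Should Have a Place on the Ark? Parameterized Algorithms for the Maximization of Phylogenetic Diversity.* Dissertation, Friedrich Schiller University Jena, 2025. arXiv:2510.01849.
22. J. Schestag, M. Weller. Ultrametric network phylogenetic diversity and the greedy algorithm. arXiv:2612.04446.
23. M. Steel. Phylogenetic diversity and the greedy algorithm. *Systematic Biology* 54, 2005.
24. M. L. Weitzman. The Noah's Ark problem. *Econometrica* 66:1279–1298, 1998.
25. D. Wojtczak. On strong NP-completeness of rational problems. *CSR* 2018. arXiv:1802.09465.
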